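\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\def\D{{\overleftarrow{D}}}
\def\Sym{{\rm Sym}}
\def\AA{{\mathbb{A}}}
\def\HH{{\mathbb{H}}}
\def\ZZ{{\mathbb{Z}}}
\def\RR{{\mathbb{R}}}
\def\QQ{{\mathbb{Q}}}
\def\kk{{\Bbbk}}
\def\Gr{{\widehat{\rm Gr}}}
\def\B{{\mathcal{B}}}
\def\K{{\mathcal{K}}}
\def\T{{\mathcal{T}}}
\def\mm{{\mathfrak{m}}}

\begin{document}
\title{Nil-Hecke algebras as kernels of braided differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kirillov and Maeno embedded the affine nil-Hecke algebra into an extension of the
Nichols-Woronowicz algebra of the affine Weyl group. We show that the image is exactly
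the common kernel of the braided derivations attached to the non-simple roots.
For an arbitrary Coxeter group and an arbitrary nonzero commutative ground ring, this
description holds if and only if the group is a Kac-Moody Weyl group. For the other
Coxeter groups, in characteristic zero, it suffices to add finitely many equations of
rank two. In the Kac-Moody case we also split the embedding by an algebra homomorphism,
and we realize the cohomology ring of the flag variety, over any field, in the completed
Nichols-Woronowicz algebra.
\end{abstract}

\section*{Introduction}
Noncommutative models of the Schubert calculus go back to the quadratic algebra of
Fomin and Kirillov \cite{FK}. Milinski and Schneider \cite{MS} related this algebra to
the Nichols-Woronowicz algebra $\B$ of a Coxeter group $W,$ which has one generator
$[\beta]$ for each positive root $\beta.$ For finite $W,$ Bazlov \cite{Ba} proved that
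$\B$ contains the coinvariant algebra and the nil-Coxeter algebra, the latter being
generated by the simple roots. For this subalgebra in the case of a general Coxeter
group, see \cite[Section 5]{MS}.

Kirillov and Maeno \cite{KM} considered the affine Weyl groups. They extended $\B$ by
a polynomial ring $S,$ and their main theorem \cite[Theorem 3.1]{KM} says that the
natural homomorphism $\varphi:\AA\rightarrow\B(S)$ from the affine nil-Hecke algebra
is injective over $\QQ.$ This places the equivariant homology of the affine
Grassmannian inside $\B(S).$ It does not tell us which elements of the much larger
algebra $\B(S)$ come from $\AA.$

In this paper we determine the image of $\varphi.$ Let $\D_{\beta}$ be the braided
derivation attached to $\beta,$ and let $(m_{ij})$ be the Coxeter matrix. Our main
result, Theorem \ref{main}, states that for any Coxeter group of finite rank and over
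any nonzero commutative ring, $\varphi$ is an isomorphism
\[ \AA\;\stackrel{\sim}{\longrightarrow}\;
\{F\in\B(S)\;|\;F\D_{\beta}=0\textrm{ for every non-simple positive root }\beta\} \]
if and only if $m_{ij}\in\{2,3,4,6,\infty\}$ for all $i\neq j.$ All affine Weyl
groups satisfy this condition. As a consequence, the homology of the affine
Grassmannian is the solution space of an explicit system of braided differential
equations of first order (Corollary \ref{gr}). For the remaining Coxeter groups,
Theorem \ref{noncr} describes the image in characteristic zero.

For finite $W$ over a field, the above isomorphism is equivalent to a factorization
of $\B$ into the subalgebras generated by the non-simple roots and by the simple roots
(Corollary \ref{fin}). Factorizations of the Fomin-Kirillov algebra along complementary
sets of roots were studied by Blasiak, Liu and M\'esz\'aros \cite{BLM}. The closest
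earlier result is due to B\"arligea \cite{Bar}, who obtained this particular
factorization for the symmetric groups by a reduction of monomials. His paper is
concerned with finite groups only. We do not use its results, and we claim no novelty
for the finite simply-laced Weyl groups over a field.

No presentation of $\B$ is known in general, and our proof does not need one. Its main
tool is a family of maps from $\B$ to the ring of Demazure operators, indexed by the
points of a periodic hyperplane arrangement, whose jump across a wall is a braided
derivative. This construction is inspired by the alcove paths of Lenart and Postnikov
\cite{LP} and by their use in the work of Lenart and Maeno \cite{LM} on finite Weyl groups.

The same tool gives an algebra homomorphism $\B(S)\rightarrow\AA$ which is left inverse
to $\varphi$ (Theorem \ref{retr}). We deduce from it the other half of Bazlov's theorem
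for every Kac-Moody flag variety and in every characteristic: the whole cohomology ring
is a subalgebra of the completion of $\B$ (Theorem \ref{coh}). In affine type $A$ over
$\QQ,$ Lee \cite{Le} obtained this ring as the image, under the Bruhat action, of a
subalgebra of an affine Fomin-Kirillov algebra.

\section{Nil-Hecke algebra}
Let $W$ be a Coxeter group with finitely many simple reflections $s_i,$ $i\in I,$ and
let $m_{ij}$ be the order of $s_is_j.$ We write $l$ for the length, $<$ for the Bruhat
ordering and $\lessdot$ for its cover relation, and put $W_{ij}:=\langle s_i,s_j\rangle.$
Let $\Delta$ be the root system of the geometric representation, with positive roots
$\Delta_+$ and simple roots $\alpha_i.$ The set of non-simple positive roots is denoted
by $\Delta'.$ We refer to \cite{BB} for the standard facts on these objects.

We call $W$ {\it crystallographic} if $m_{ij}\in\{2,3,4,6,\infty\}$ for $i\neq j,$ that
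is, if $W$ is the Weyl group of a generalized Cartan matrix $(a_{ij}).$ In this case we
fix such a matrix and put
\begin{equation}\label{lattice}
P:=\bigoplus_{i\in I}(\ZZ\alpha_i\oplus\ZZ\omega_i),\qquad
\langle\alpha_j,\alpha_i^{\vee}\rangle=a_{ij},\quad
\langle\omega_j,\alpha_i^{\vee}\rangle=\delta_{ij}.
\end{equation}
The group $W$ acts faithfully on $P$ by
$s_i\lambda=\lambda-\langle\lambda,\alpha_i^{\vee}\rangle\alpha_i.$ In $P,$ as in the
geometric representation, a root $w\alpha_i$ is determined by the reflection
$ws_iw^{-1}$ and the sign of $l(ws_i)-l(w).$ So we may identify the $W$-set $\Delta$
with the set of real roots in $P.$ A product of two distinct reflections is an integer
matrix with at most two eigenvalues different from $1.$ Hence its order is $2,3,4,6$ or
$\infty.$

Throughout the paper, $\kk$ is a nonzero commutative ring.
\begin{dfn}
A realization of a Coxeter group $W$ is a $W$-module $E,$ free of finite rank over
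$\kk,$ together with maps $\Delta\rightarrow E,$ $\beta\mapsto\bar\beta,$ and
$\Delta\rightarrow E^*,$ $\beta\mapsto\beta^{\vee},$ which commute with $W$ and with the
change of sign, and which satisfy
$s_{\beta}\lambda=\lambda-\langle\lambda,\beta^{\vee}\rangle\bar\beta$ for $\lambda\in E.$
\end{dfn}
The action on $E$ need not be faithful. In \cite{KM}, $W$ is an affine Weyl group and
$E$ is the rational weight space of the underlying finite root system.

Put $S:=\Sym\,E.$ The divided difference operator $\partial_{\beta}$ on $S$ is determined
by $\partial_{\beta}(\lambda)=\langle\lambda,\beta^{\vee}\rangle$ for $\lambda\in E$ and
$\partial_{\beta}(ff')=\partial_{\beta}(f)f'+s_{\beta}(f)\partial_{\beta}(f').$
\begin{dfn}
(\cite{KK1}) The nil-Coxeter algebra $\AA_0$ is the $\kk$-algebra with generators
$\tau_i,$ $i\in I,$ and with the relations $\tau_i^2=0$ and the braid relations of $W.$
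The nil-Hecke algebra $\AA$ is generated by $\AA_0$ and $S$ with the relations
$\tau_if=\partial_{\alpha_i}(f)+s_i(f)\tau_i,$ $f\in S.$
\end{dfn}
The products $\tau_w:=\tau_{i_1}\cdots\tau_{i_n}$ along reduced expressions
$w=s_{i_1}\cdots s_{i_n}$ span $\AA_0$ over $\kk,$ and they span $\AA$ as a left $S$-module.

We recall two known results for later use.
\begin{prop}\label{dyer}
{\rm (\cite{Dy1}, \cite{Dy2})} Let $W'\subset W$ be generated by two distinct
reflections. Then $W'$ has a canonical pair of Coxeter generators, which includes every
simple reflection of $W$ lying in $W'.$ The reflections of $W'$ are the reflections of
$W$ lying in $W'.$ Let $l'$ be the length function of $W'.$ Each coset $W'u$ has a
unique shortest element $z,$ and for $x\in W'$ and a reflection $t\in W'$ we have
\[ l(txz)>l(xz)\;\Longleftrightarrow\;l'(tx)>l'(x). \]
In particular, $x\mapsto xz$ is strictly increasing for the Bruhat orderings.
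\end{prop}
\begin{prop}\label{pet}
{\rm (\cite{Pe}, \cite[Sections 4 and 5]{La})} Let $\Gr$ be the affine Grassmannian of a
simple simply-connected complex group with maximal torus $T.$ Let $W$ be the affine Weyl
group, $\kk=\ZZ$ or $\QQ,$ and $E$ the weight lattice of $T$ tensored with $\kk.$ Then
$H_*^T(\Gr)$ is isomorphic to the centralizer of $S$ in $\AA,$ and
\[ H_*(\Gr)\cong\{a\in\AA_0\;|\;aS_+\subset S_+\AA\}, \]
where $S_+$ is the ideal of $S$ generated by $E.$
\end{prop}

\section{Nichols-Woronowicz algebra for Coxeter groups}
Let $V$ be the free $\kk$-module with basis $[\beta],$ $\beta\in\Delta_+,$ and put
$[-\beta]:=-[\beta].$ It is a Yetter-Drinfeld module over $W,$ in which
$w[\beta]=[w\beta]$ and $[\beta]$ has $W$-degree $s_{\beta}.$ Its braiding is
\[ \psi([\alpha]\otimes[\beta])=[s_{\alpha}\beta]\otimes[\alpha]. \]
Let $\psi_j$ be the braiding of the factors $j$ and $j+1$ of $\T^n:=V^{\otimes n}.$ For a
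permutation $x\in\mathfrak{S}_n,$ let $\Psi_x$ be the product of the $\psi_j$ along a
reduced expression of $x,$ and put $\sigma_n:=\sum_x\Psi_x.$
\begin{dfn}
(\cite{Wo}) The Nichols-Woronowicz algebra $\B$ is the quotient of the tensor algebra
$\T=\bigoplus_n\T^n$ by $J:=\bigoplus_n{\rm Ker}(\sigma_n).$
\end{dfn}
For an affine Weyl group and $\kk=\QQ,$ this is the algebra $\B_{\rm aff}$ of \cite{KM}.
We denote by $\T^n_g$ and $\B^n_g$ the components of degree $n$ and $W$-degree $g.$

Put $(\beta|\gamma):=\pm1$ if $\gamma=\pm\beta,$ and $(\beta|\gamma):=0$ otherwise. The
braided derivation $\D_{\beta}$ acts on $\T$ from the right by
\[ [\gamma]\D_{\beta}=(\beta|\gamma),\qquad
(FG)\D_{\beta}=F(G\D_{\beta})+(F\D_{\beta})s_{\beta}(G). \]
We also need the derivatives from the other side, which we normalize as in \cite{BLM}:
\[ \nabla_{\beta}([\beta_1]\cdots[\beta_n]):=\sum_{j=1}^n
(\beta\,|\,s_{\beta_n}\cdots s_{\beta_{j+1}}\beta_j)\,
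[\beta_1]\cdots[\beta_{j-1}][\beta_{j+1}]\cdots[\beta_n]. \]
Both operators send $\T^n_g$ to $\T^{n-1}_{gs_{\beta}}.$ Sort the terms of $\sigma_n$
according to the factor which is moved to the last place, or to the first place. For
$F\in\T^n_g$ with $n\geq1,$ this gives
\begin{equation}\label{fact}
\sigma_n(F)=\sum_{\beta\in\Delta_+}\sigma_{n-1}(F\D_{\beta})\otimes[\beta]
=-\sum_{\beta\in\Delta_+}[g\beta]\otimes\sigma_{n-1}(\nabla_{\beta}F).
\end{equation}
By (\ref{fact}), the Leibniz rule and induction on the degree, the $W$-stable submodule
$J$ is an ideal for every ring $\kk.$ Moreover $\D_{\beta}$ and $\nabla_{\beta}$ act on
$\B,$ and a homogeneous element of positive degree of $\B$ is zero as soon as it is
killed by all the $\D_{\beta},$ or by all the $\nabla_{\beta}.$

Let $\B(S)$ be the algebra generated by $\B$ and $S$ with the relations
$[\beta]f=\partial_{\beta}(f)+s_{\beta}(f)[\beta].$
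\begin{lem}\label{cross}
We have $\B(S)=S\otimes\B$ as a left $S$-module. For $F\in\B^n_g$ and $\lambda\in E,$
\begin{equation}\label{comm}
F\lambda=g(\lambda)F+\sum_{\beta\in\Delta_+}\langle\lambda,\beta^{\vee}\rangle\nabla_{\beta}F.
\end{equation}
\end{lem}
{\it Proof.} The algebra defined in the same way from the free algebra $\T$ is
$S\otimes\T.$ There (\ref{comm}) is obtained by moving $\lambda$ to the left through a
monomial. Since $J$ is $W$-graded and stable under the $\nabla_{\beta},$ the formula shows
that $S\otimes J$ is a two-sided ideal. \qed
\medskip

As in \cite{KM}, we extend $\D_{\beta}$ to a left $S$-linear operator on $\B(S).$ For each
$w\in W$ we fix a reduced expression $w=s_{i_1}\cdots s_{i_n}$ and put
$\D_w:=\D_{\alpha_{i_n}}\cdots\D_{\alpha_{i_1}}.$ The next proposition is essentially
known (\cite{MS}, \cite{Ba}, \cite{KM}). We include a proof that is valid over $\kk.$
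\begin{prop}\label{emb}
There is an injective homomorphism $\varphi:\AA\rightarrow\B(S)$ with
$\varphi(\tau_i)=[\alpha_i]$ and $\varphi(f)=f$ for $f\in S.$ Identify $\AA$ with its
image. Then the $\tau_w$ form an $S$-basis of $\AA,$ and for $\beta\in\Delta_+$ we have
\begin{equation}\label{bruhat}
\nabla_{\beta}\tau_w=\left\{\begin{array}{cl}
\tau_{ws_{\beta}},&\textrm{if $ws_{\beta}\lessdot w,$}\\ 0,&\textrm{otherwise.}
\end{array}\right.
\end{equation}
\end{prop}
{\it Proof.} We show by induction on $n$ that $[\alpha_{i_1}]\cdots[\alpha_{i_n}]$ is
zero if the word is not reduced, and that otherwise it depends only on
$w=s_{i_1}\cdots s_{i_n}$ and satisfies (\ref{bruhat}).

For a reduced word, the roots $s_{i_n}\cdots s_{i_{j+1}}\alpha_{i_j}$ run once through the
positive roots $\beta$ with $ws_{\beta}<w,$ and the deletion of the $j$-th letter leaves a
word for $ws_{\beta}.$ The induction hypothesis gives (\ref{bruhat}), and this formula
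determines the product. If the word is not reduced, then either its first $n-1$ letters
are not reduced, or they may be replaced by a reduced word ending in $i_n.$ As
$[\alpha_{i_n}]^2=0,$ the product is zero in both cases.

Thus $\varphi$ exists. The elements $\varphi(\tau_w)$ have distinct $W$-degrees, and each
of them is sent to $1$ by a product of operators $\nabla_{\beta}.$ So they are linearly
independent over $\kk,$ and over $S$ by Lemma \ref{cross}. \qed
\medskip

For $l(w)=n,$ the formulas (\ref{fact}) and (\ref{bruhat}) give
\begin{equation}\label{chain}
\sigma_n(\tau_w)=\sum[\gamma_n]\otimes\cdots\otimes[\gamma_1],
\end{equation}
where the sum is over the chains $1=w_0\lessdot w_1\lessdot\cdots\lessdot w_n=w,$ and
$\gamma_j\in\Delta_+$ is defined by $w_j=s_{\gamma_j}w_{j-1}.$ In particular,
\begin{equation}\label{dual}
\tau_y\D_w=\delta_{yw}\qquad\textrm{if } l(y)\leq l(w).
\end{equation}

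\begin{dfn}
We put $\K:=\{F\in\B\;|\;F\D_{\beta}=0\textrm{ for all }\beta\in\Delta'\}.$
\end{dfn}
This is a subalgebra which contains $\AA_0,$ and it is the sum of its components
$\K^n_g.$ By (\ref{fact}), an element $F\in\B^n_g,$ $n\geq 1,$ belongs to $\K$ exactly when
every monomial of $\sigma_n(F)$ ends in a simple root. The second expression in
(\ref{fact}) then shows that $\nabla_{\beta}\K\subset\K$ for all $\beta.$

\begin{ex}\label{dih}
Suppose that $m=m_{ij}\notin\{2,3,4,6,\infty\},$ where $i\neq j.$ Number the roots
$\gamma_k,$ $k\in\ZZ/2m\ZZ,$ of $W_{ij}$ in angular order, with $\gamma_1=\alpha_i$ and
$\gamma_m=\alpha_j,$ and write $[k]:=[\gamma_k].$ Then $[k+m]=-[k]$ and
$\psi([k]\otimes[k'])=-[2k-k']\otimes[k].$ Choose an integer $a$ prime to $m$ with
$2\leq a\leq m-2,$ and $q\geq1$ with $1+qa\equiv0\bmod m.$ The element
\[ F=\sum_{k=0}^{q-1}[1+(k+1)a]\,[1+ka] \]
satisfies
\[ \sigma_2(F)=[1+a]\otimes[1]-[1+(q+1)a]\otimes[1+qa]. \]
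Since $\gamma_{1+qa}=\pm\alpha_j,$ we have $0\neq F\in\K.$ The $W$-degree $(s_is_j)^a$ of
$F$ has length at least $4,$ so $F\notin\AA_0.$ For $m=5$ one can take $F=[3][1]+[5][3].$
\end{ex}

\section{Demazure operators and wall-crossing}
In this section $W$ is crystallographic. Let $R:=\kk[P]$ be the group algebra of the
lattice (\ref{lattice}). For $\mu\neq0,$ the element $1-e^{\mu}$ is not a zero divisor in
$R.$ For $\beta\in\Delta_+$ and $m\in\ZZ,$ define an operator on $R$ by
\[ T_{\beta,m}(f):=\frac{e^{m\beta}f-s_{\beta}(f)}{1-e^{-\beta}}. \]
We regard elements of $R$ as multiplication operators. Directly from the definition,
\begin{equation}\label{T}
T_{\beta,m}-T_{\beta,m-1}=e^{m\beta},\qquad
T_{\beta,m}\,e^{\mu}=e^{s_{\beta}\mu}\,T_{\beta,m+\langle\mu,\beta^{\vee}\rangle}.
\end{equation}
\begin{dfn}
For $b\in P\otimes\RR,$ the linear map $\Phi_b:\T\rightarrow{\rm End}_{\kk}(R)$ is given by
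\[ \Phi_b([\beta_1]\cdots[\beta_n]):=T_{\beta_1,m_1}\cdots T_{\beta_n,m_n},\qquad
m_j:=\lfloor\langle s_{\beta_{j+1}}\cdots s_{\beta_n}b,\beta_j^{\vee}\rangle\rfloor, \]
for $\beta_1,\ldots,\beta_n\in\Delta_+.$
\end{dfn}
For $F$ of $W$-degree $g,$ $G\in\T$ and $\mu\in P,$ the definition and (\ref{T}) give
\begin{equation}\label{trans}
\Phi_b(GF)=\Phi_{gb}(G)\Phi_b(F),\qquad\Phi_b(F)e^{\mu}=e^{g\mu}\Phi_{b+\mu}(F).
\end{equation}

Put $H_{\beta,k}:=\{b\in P\otimes\RR\;|\;\langle b,\beta^{\vee}\rangle=k\}$ for
$\beta\in\Delta_+,$ $k\in\ZZ.$ A point lying on none of these hyperplanes is called
{\it regular}. The regular points form a dense set which is stable under translation by
$P.$ The whole arrangement need not be locally finite, so we work with parts of it. For a
finite set $\Sigma\subset\Delta_+,$ the connected components of the complement of the
$H_{\beta,k},$ $\beta\in\Sigma,$ $k\in\ZZ,$ are called {\it $\Sigma$-alcoves}. Any two of
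them are joined by a finite sequence of $\Sigma$-alcoves in which consecutive members
have a common wall.

We say that $\Sigma$ is {\it adapted} to $F\in\T$ if it contains, up to sign, the roots
$s_{\beta_n}\cdots s_{\beta_{j+1}}\beta_j$ for all subwords $[\beta_1]\cdots[\beta_n]$ of
the monomials of $F.$ Then $\Phi_b(F)$ and all $\Phi_b(\nabla_{\beta}F)$ are constant on
each $\Sigma$-alcove.
\begin{lem}\label{wall}
Let $\Sigma$ be adapted to $F\in\T^n_g.$ Let $b_-$ and $b_+$ lie in two $\Sigma$-alcoves
with a common wall in $H_{\beta,k},$ where
$\langle b_-,\beta^{\vee}\rangle<k<\langle b_+,\beta^{\vee}\rangle.$ Then
\[ \Phi_{b_+}(F)-\Phi_{b_-}(F)=e^{-kg\beta}\,\Phi_{b_-}(\nabla_{\beta}F). \]
\end{lem}
{\it Proof.} We may assume that $F=[\beta_1]\cdots[\beta_n]$ with $\beta_j\in\Delta_+,$ and
that the two points are mirror images, $b_-=s_{\beta}b_++k\beta.$ For each $j$ write
$F=F'[\beta_j]F''$ and let $h$ be the $W$-degree of $F''.$ The left-hand side is a
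telescoping sum whose $j$-th term is
\[ \Phi_{s_{\beta_j}hb_+}(F')\,
\bigl(\Phi_{hb_+}([\beta_j])-\Phi_{hb_-}([\beta_j])\bigr)\,\Phi_{b_-}(F''). \]
The middle factor is $T_{\beta_j,k}-T_{\beta_j,k-1}$ if $h^{-1}\beta_j=\beta,$ it is
$T_{\beta_j,-k-1}-T_{\beta_j,-k}$ if $h^{-1}\beta_j=-\beta,$ and it is zero otherwise. By
(\ref{T}), it equals $(\beta|h^{-1}\beta_j)e^{kh\beta}$ in all cases.

Suppose that it is nonzero. Then $s_{\beta_j}h=hs_{\beta},$ so
$s_{\beta_j}hb_++kh\beta=hb_-,$ and $F'$ has $W$-degree $gs_{\beta}h^{-1}.$ Moving
$e^{kh\beta}$ to the left by (\ref{trans}), we find that the $j$-th term is
\[ (\beta|h^{-1}\beta_j)\,e^{-kg\beta}\,\Phi_{hb_-}(F')\Phi_{b_-}(F'')
=(\beta|h^{-1}\beta_j)\,e^{-kg\beta}\,\Phi_{b_-}(F'F''). \]
The sum over $j$ is the right-hand side. \qed

\begin{prop}\label{descend}
For every regular point $b,$ the map $\Phi_b$ factors through $\B.$
\end{prop}
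{\it Proof.} We use induction on the degree. Let $F\in J\cap\T^n_g,$ $n\geq1.$ All
$\nabla_{\beta}F$ lie in $J,$ so Lemma \ref{wall} shows that $A:=\Phi_b(F)$ is independent
of the regular point $b.$ Hence $Ae^{\mu}=e^{g\mu}A$ by (\ref{trans}). Now take $b$
dominant and close to $0.$ Then $m_n=0$ for every monomial of $F,$ and
$T_{\beta,0}(1)=0.$ Thus $A(1)=0,$ and so $A(e^{\mu})=0$ for all $\mu\in P.$ \qed

\begin{ex}
If $0<\langle b,\beta^{\vee}\rangle<1,$ then $\Phi_b([\beta]^2)=T_{\beta,-1}T_{\beta,0}.$
This operator is zero because $s_{\beta}T_{\beta,0}=e^{-\beta}T_{\beta,0}.$ Since
$T_{\beta,-1}=T_{\beta,0}-1,$ the relation $[\beta]^2=0$ becomes $T_{\beta,0}^2=T_{\beta,0}.$
\end{ex}

Let $\HH$ be the ring of operators generated by $R$ and the $T_i:=T_{\alpha_i,0}.$ It is
the $K$-theoretic nil-Hecke ring of \cite{KK2}. It contains $s_i=1-(1-e^{-\alpha_i})T_i,$
and hence it contains $T_{\beta,0}=wT_iw^{-1}$ for $\beta=w\alpha_i\in\Delta_+.$ By
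(\ref{T}), every $\Phi_b$ takes values in $\HH.$ The product $T_w$ of the $T_i$ along a
reduced expression of $w$ is well defined, since it equals $\Phi_b(\tau_w)$ for small
dominant regular $b.$ Put $\HH_{\leq N}:=\sum_{l(w)\leq N}RT_w.$
\begin{lem}\label{basis}
The $\HH_{\leq N}$ form an exhaustive ring filtration of $\HH.$ For regular $b,$ each of
the families $\{T_w\}_{l(w)\leq N}$ and $\{\Phi_b(\tau_w)\}_{l(w)\leq N}$ is a basis of the
left $R$-module $\HH_{\leq N}.$
\end{lem}
{\it Proof.} The first assertion follows from $T_i^2=T_i$ and $T_if=T_i(f)+s_i(f)T_i.$
Let $R'$ be the ring obtained from $R$ by inverting all $1-e^{\mu},$ $\mu\neq0.$ The
elements of $W,$ as maps $R\rightarrow R',$ are linearly independent over $R'.$ Indeed, a
relation $\sum a_ww=0$ implies $\sum a_w(e^{w\mu}-e^{y\mu})w=0$ for all $y\in W$ and
$\mu\in P,$ and since $W$ acts faithfully, this allows us to shorten any nontrivial
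relation. Now $T_w$ is the sum of a unit multiple of $w$ and an $R'$-combination of
shorter elements. So the $T_w$ are linearly independent. Finally,
$T_{\alpha_i,m}\in T_i+R$ gives $\Phi_b(\tau_w)\in T_w+\HH_{\leq l(w)-1}.$ \qed

\section{Model of nil-Hecke algebra}
We shall prove the equality $\K=\AA_0$ by induction on the degree. The inductive step
leads to the following elements.
\begin{dfn}
An element $F\in\B^n_g$ with $n\geq2$ is called admissible if $\nabla_{\beta}F\in\AA_0$
for all $\beta\in\Delta_+.$ In this case we define $c_v\in\kk$ by
\[ \nabla_{\beta}F=c_{gs_{\beta}}\tau_{gs_{\beta}},\qquad\beta\in\Delta_+, \]
and by $c_v:=0$ if $g^{-1}v$ is not a reflection. We put $Z(F):=\{v\in W\;|\;c_v\neq0\}.$
\end{dfn}
The set $Z(F)$ is finite, it consists of elements of length $n-1,$ and it is empty only
if $F=0.$ We treat the cases $l(g)\leq n$ and $l(g)>n$ by different methods.

\begin{lem}\label{down}
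Let $W$ be crystallographic and let $F\in\B^n_g$ be admissible. If $l(g)<n,$ then $F=0.$
If $l(g)=n,$ then $F\in\kk\tau_g.$
\end{lem}
{\it Proof.} Since $T_{\beta,m}-T_{\beta,0}\in R,$ there is $N\geq n$ such that
$\Phi_b(F)\in\HH_{\leq N}$ for all regular $b.$ By Lemma \ref{basis} we can write uniquely
\[ \Phi_b(F)=\sum_{w}p_w(b)\,\Phi_b(\tau_w),\qquad p_w(b)\in R, \]
with $p_w=0$ for $l(w)>N.$ Choose $\Sigma$ adapted to lifts to $\T$ of $F$ and of all
$\tau_w$ with $l(w)\leq N,$ and containing all $\beta\in\Delta_+$ with
$l(gs_{\beta})=n-1.$ Each function $p_w$ is constant on the regular points of each
$\Sigma$-alcove. From (\ref{trans}) we get
\begin{equation}\label{per}
p_w(b+\mu)=e^{w\mu-g\mu}p_w(b),\qquad\mu\in P.
\end{equation}
Let $b_{\pm}$ be regular points as in Lemma \ref{wall}. Apply that lemma to $F$ and to
the $\tau_w,$ use (\ref{bruhat}), and compare the coefficients of $\Phi_{b_-}(\tau_y).$
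The result is
\begin{equation}\label{jump}
p_y(b_+)-p_y(b_-)=e^{ky\beta}\bigl(\chi(ys_{\beta}=g)\,c_y
-\chi(y\lessdot ys_{\beta})\,p_{ys_{\beta}}(b_+)\bigr),
\end{equation}
where $\chi$ is $1$ if the condition holds and $0$ otherwise.

Suppose that $p_y$ is not identically zero for some $y\neq g$ with $l(y)\geq n,$ and take
such a $y$ of maximal length. We have $c_y=0,$ and $g$ does not cover $y$ because
$l(g)\leq n.$ So the right-hand side of (\ref{jump}) vanishes for every wall, and $p_y$
is constant. By (\ref{per}), $(1-e^{y\mu-g\mu})p_y=0$ for all $\mu.$ Taking
$y\mu\neq g\mu,$ we get $p_y=0,$ a contradiction. Therefore $p_y=0$ whenever $y\neq g$
and $l(y)\geq n.$ If $l(g)=n,$ then (\ref{jump}) also shows that $p_g$ is a constant
$p\in R.$ If $l(g)<n,$ we put $p:=0.$

Now let $v=gs_{\beta},$ $\beta\in\Delta_+,$ have length $n-1.$ By (\ref{jump}), the
function $p_v$ changes only across the hyperplanes $H_{\beta,k},$ $k\in\ZZ,$ and its jump
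there is $e^{kv\beta}(c_v-p).$ Let $\varepsilon:R\rightarrow\kk$ be the augmentation,
$\varepsilon(e^{\mu})=1.$ Adding up the jumps between $b$ and $b+\mu,$ we obtain
\[ \varepsilon(p_v(b+\mu))-\varepsilon(p_v(b))
=\langle\mu,\beta^{\vee}\rangle\,(c_v-\varepsilon(p)). \]
The left-hand side is zero by (\ref{per}). If $\beta=w\alpha_i,$ then $\mu=w\omega_i$
satisfies $\langle\mu,\beta^{\vee}\rangle=1.$ Hence $c_v=\varepsilon(p).$ For $l(g)<n$
this means that $Z(F)$ is empty. For $l(g)=n$ it means that $F-\varepsilon(p)\tau_g$ is
killed by all $\nabla_{\beta}.$ \qed
\medskip

The next two lemmas are valid for any Coxeter group.
\begin{lem}\label{quad}
Let $F\in\B^n_g$ be admissible, $v\in Z(F)$ and $u\lessdot v.$ Then there exists
$v'\in Z(F)$ such that $v'\neq v,$ $u\lessdot v'$ and
\[ \langle gv'^{-1},v'u^{-1}\rangle=\langle gv^{-1},vu^{-1}\rangle \]
as subgroups of $W.$
\end{lem}
{\it Proof.} Over $\ZZ,$ the operator $-\psi$ permutes the tensors
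$[\gamma]\otimes[\delta],$ $\gamma,\delta\in\Delta.$ No orbit contains a tensor together
with its negative. Indeed, for $\gamma=\pm\delta$ the tensor is fixed, and otherwise the
nonzero bivector $\gamma\wedge\delta=-s_{\gamma}\delta\wedge\gamma$ of the geometric
representation is constant along the orbit. Thus $V\otimes V$ has a basis of signed
monomials which is permuted by $-\psi.$ For an element of ${\rm Im}(1+\psi),$ the
coordinates along each orbit add up to zero, so it cannot happen that exactly one of them
is nonzero. Note also that the subgroup $\langle s_{\gamma},s_{\delta}\rangle$ is constant
along an orbit.

Write $[s_{\gamma}]:=[\gamma]$ for $\gamma\in\Delta_+.$ Applying (\ref{fact}) twice, we get
\[ \sigma_n(F)=\sum_{y\in Z(F)}\;\sum_{x\lessdot y}\pm c_y\,
[gy^{-1}]\otimes[yx^{-1}]\otimes\sigma_{n-2}(\tau_x). \]
The operator $\sigma_n$ has $1+\psi_1$ as a left factor. By (\ref{dual}), there is a linear
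form on $\T^{n-2}$ with the value $\delta_{xu}$ on $\sigma_{n-2}(\tau_x).$ Hence
\[ \sum_{y\in Z(F),\;u\lessdot y}\pm c_y\,[gy^{-1}]\otimes[yu^{-1}]\;\in\;{\rm Im}(1+\psi). \]
The orbit of the term $y=v$ must therefore contain another term $y=v'.$ \qed

\begin{lem}\label{up}
Let $F\in\B^n_g$ be admissible with $l(g)>n.$ If $g$ and $Z(F)$ are contained in a
crystallographic standard parabolic subgroup of $W,$ then $F=0.$
\end{lem}
{\it Proof.} Suppose that $F\neq0.$ Since $l(g)>n,$ no $gv^{-1}$ with $v\in Z(F)$ is a
simple reflection. Choose $v\in Z(F)$ for which the reflection $t:=gv^{-1}$ has maximal
length. As $n\geq2,$ there is a simple reflection $s$ with $u:=sv\lessdot v.$ Let $v'$ be
given by Lemma \ref{quad}.

Apply Proposition \ref{dyer} to $W':=\langle s,t\rangle.$ Let $s,s'$ be its canonical
generators, and write $u=xz$ with $x\in W'$ and $z$ shortest in $W'u.$ The elements
$v,v',g$ belong to this coset. The element $ts$ generates the cyclic group
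$\langle ss'\rangle,$ whose order is $2,3,4,6$ or $\infty$ by our hypothesis. Such a group
has no generators other than $ss'$ and $s's.$

Assume first that $ts=ss'.$ From $u<su<tsu$ we get $l'(sx)>l'(x)$ and
$l'(ss'x)\geq l'(x)+2.$ The second inequality gives $l'(s'x)>l'(x).$ Hence $x=1$ and
$u=z.$ Since $v'$ covers $z$ and $v'\neq sz,$ we must have $v'=s'z.$ Then $gv'^{-1}=s$ is
simple, which is impossible.

So $ts=s's,$ that is, $t=s'.$ The reflection $t':=gv'^{-1}\in W'$ is different from $s$
and from $s'.$ Hence $l'(t')\geq3,$ and $s'<t'$ in the dihedral group $W'.$ Proposition
\ref{dyer} for the coset $W'$ itself gives $l(t)<l(t').$ This contradicts the choice of
$v.$ \qed

\begin{thm}\label{main}
Let $W$ be a Coxeter group of finite rank, with any realization over a nonzero
commutative ring $\kk.$ The following conditions are equivalent: \\
$(1)$ $m_{ij}\in\{2,3,4,6,\infty\}$ for all $i\neq j,$ \\
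$(2)$ $\K=\AA_0,$ \\
$(3)$ $\varphi$ is an isomorphism of $\AA$ onto
\[ \{F\in\B(S)\;|\;F\D_{\beta}=0\textrm{ for all }\beta\in\Delta'\}. \]
In particular, $(2)$ and $(3)$ hold for all affine Weyl groups.
\end{thm}
{\it Proof.} The map $\varphi$ is injective with image $S\otimes\AA_0.$ Since $S$ is a
free $\kk$-module, the space in (3) is $S\otimes\K.$ So (2) and (3) are equivalent.
Example \ref{dih} shows that (2) implies (1).

Assume (1). We prove $\K^n_g\subset\AA_0$ by induction on $n,$ the cases $n=0,1$ being
clear. Let $F\in\K^n_g$ with $n\geq2.$ Since $\K$ is stable under the $\nabla_{\beta},$
the element $F$ is admissible by the induction hypothesis. Then $F\in\AA_0$ by Lemma
\ref{down} if $l(g)\leq n,$ and by Lemma \ref{up} if $l(g)>n.$ \qed
\medskip

The two inclusions of \cite[Corollaries 3.1 and 3.2]{KM} can now be replaced by
equalities, which also hold with integer coefficients.
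\begin{cor}\label{gr}
In the situation of Proposition \ref{pet}, the ring $H_*^T(\Gr)$ is isomorphic to the
ring of those elements of $\B(S)$ which commute with $S$ and are killed by $\D_{\beta}$
for all $\beta\in\Delta'.$ The ring $H_*(\Gr)$ is isomorphic to the ring of solutions
$F\in\B$ of
\[ F\D_{\beta}=0\quad(\beta\in\Delta'),\qquad
\sum_{\beta\in\Delta_+}\langle\lambda,\beta^{\vee}\rangle\nabla_{\beta}F=0\quad(\lambda\in E). \]
\end{cor}
{\it Proof.} Combine Theorem \ref{main} with Proposition \ref{pet}. For $a\in\AA_0,$ the
condition $aS_+\subset S_+\AA$ is equivalent to $aE\subset S_+\AA.$ By (\ref{comm}) this is
the second family of equations. \qed

\begin{cor}\label{fin}
Let $W$ be finite and $\kk$ a field. Let $\B'$ be the subalgebra generated by $[\beta],$
$\beta\in\Delta'.$ The multiplication $\B'\otimes\AA_0\rightarrow\B$ is bijective if and
only if $W$ is a Weyl group.
\end{cor}
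{\it Proof.} The operators $\D_{\alpha_i}$ kill $\B',$ so they are left $\B'$-linear. If
$\sum_yF_y\tau_y=0$ with $F_y\in\B',$ and $w$ is of maximal length with $F_w\neq0,$ then
applying $\D_w$ contradicts (\ref{dual}). Thus the multiplication is always injective.

The operator $\sigma_n$ is self-adjoint for the form
$([\beta_1]\cdots[\beta_n],[\gamma_n]\cdots[\gamma_1])=\prod_j(\beta_j|\gamma_j)$ on $\T^n.$
Hence $\langle F,[\beta_1]\cdots[\beta_n]\rangle:=F\D_{\beta_1}\cdots\D_{\beta_n}$ is a
nondegenerate symmetric form on $\B^n.$ Let $V'$ be the span of $[\beta],$
$\beta\in\Delta'.$ Then $\K$ is the orthogonal complement of $V'\B,$ and the form is
nondegenerate on $\AA_0\subset\K$ by (\ref{dual}). So $\AA_0\cap V'\B=0,$ and a count of
dimensions shows that $\K=\AA_0$ if and only if $\B=\AA_0+V'\B.$ By induction on the
degree, the last condition is equivalent to $\B=\B'\AA_0.$ \qed

\section{Non-crystallographic Coxeter groups}
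The elements of Example \ref{dih} live in parabolic subgroups of rank two. We show that
in characteristic zero every obstruction comes from these subgroups.
\begin{lem}\label{rank2}
Let $W$ be arbitrary and $\kk=\RR.$ If $F\in\B^n_g$ is admissible and $F\notin\AA_0,$ then
$l(g)>n,$ and $g$ and $Z(F)$ are contained in $W_{ij}$ for some $i\neq j.$
\end{lem}
{\it Proof.} Let $E$ be the faithful real realization defined as in (\ref{lattice}) with
$a_{ij}=-2\cos(\pi/m_{ij}).$ The algebra $\B(S)$ acts on $S=\B(S)/\B(S)V,$ where $[\beta]$
acts as $\partial_{\beta}=\beta^{-1}(1-s_{\beta}).$ The subalgebra $\AA$ acts faithfully,
because the $\tau_w$ are triangular with respect to the distinct automorphisms $w$ of the
fraction field of $S.$ Its image contains $W,$ and so it contains all $\partial_{\beta}.$
This gives a homomorphism $\pi:\B(S)\rightarrow\AA$ which is the identity on $\AA.$

Write $\pi(F)=\sum_wp_w\tau_w.$ The polynomial $p_w\in S$ is homogeneous of degree
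$l(w)-n,$ so it is zero for $l(w)<n.$ Apply $\pi$ to (\ref{comm}) and take the coefficient
of $\tau_y.$ For $\lambda\in E$ we get
\begin{equation}\label{chev}
(y\lambda-g\lambda)p_y+\sum_{\beta\in\Delta_+,\;y\lessdot ys_{\beta}}
\langle\lambda,\beta^{\vee}\rangle p_{ys_{\beta}}=\langle\lambda,\beta_y^{\vee}\rangle c_y.
\end{equation}
Here $\beta_y\in\Delta_+$ is defined by $y=gs_{\beta_y}$ for $y\in Z(F),$ and the
right-hand side is zero for $y\notin Z(F).$

As $Z(F)$ is not empty, (\ref{chev}) shows that $\pi(F)\neq0.$ If $y$ is maximal in the
Bruhat ordering with $p_y\neq0,$ then $l(y)\geq n,$ and (\ref{chev}) gives
$y\lambda=g\lambda$ for all $\lambda.$ Hence $p_g\neq0,$ $l(g)\geq n,$ and $p_y=0$ unless
$y\leq g.$ It follows that all elements of $Z(F)$ lie below $g.$ If $l(g)=n,$ then
(\ref{chev}) gives $c_v=p_g$ for all $v\lessdot g,$ so $F=p_g\tau_g\in\AA_0.$ Therefore
$l(g)>n.$

Take $\lambda=\rho:=\sum_i\omega_i,$ and choose $\zeta\in E^*$ such that
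$p_g(\zeta)\neq0$ and $\alpha_i(\zeta)>0$ for all $i.$ We have
$\langle\rho,\beta^{\vee}\rangle>0$ for $\beta\in\Delta_+,$ and consequently
$(y\rho-g\rho)(\zeta)>0$ for $y<g.$ By descending induction, (\ref{chev}) yields
\[ (-1)^{l(g)-l(y)}p_y(\zeta)/p_g(\zeta)>0\qquad\textrm{for } y\leq g,\;l(y)\geq n. \]
For $y<g$ of length $n-1,$ the left-hand side of (\ref{chev}) at $\zeta$ is then a
nonempty sum of nonzero terms of the same sign. We conclude that
\begin{equation}\label{full}
Z(F)=\{v\in W\;|\;v<g,\;l(v)=n-1\}.
\end{equation}

It remains to show that $g$ lies in some $W_{ij}.$ For $x\in W$ put $M(x):=(x-1)E.$ For
distinct $\gamma,\delta\in\Delta_+,$ the space $M(s_{\gamma}s_{\delta})$ is the plane
spanned by $\gamma$ and $\delta,$ because their coroots are linearly independent. If
$y'=s_{\gamma}y$ with $\gamma\in\Delta_+,$ we write $\gamma=\gamma(y,y').$ A Bruhat interval
$[y,w]$ of length two has exactly two middle elements. The roots of its four edges lie in
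the plane $M(wy^{-1}),$ and the roots of any two edges with a common vertex span this plane.

Fix $v\in Z(F)$ and $w$ with $v\lessdot w<g.$ Let $M$ be the plane spanned by
$\gamma(v,w)$ and $\gamma(v,g).$ Let $u\lessdot v,$ and let $v'$ be the other middle
element of $[u,w].$ By (\ref{full}), $v'\in Z(F).$ So the plane $M(gu^{-1})$ contains both
$\gamma(u,v)$ and $\gamma(u,v'),$ and it equals $M(wu^{-1}).$ It then contains
$\gamma(v,g)$ and $\gamma(v,w).$ Thus $M(gu^{-1})=M$ and $\gamma(u,v)\in M$ for every
$u\lessdot v.$

If $n=2,$ then $u=1.$ Every $s_i\leq g$ belongs to $Z(F),$ so $\alpha_i\in M(g)=M.$ There
are at most two such $i,$ as required.

Let $n\geq3.$ Suppose that the roots of all cover relations going down from an element
$y$ lie in $M.$ Then the same is true for each $y'\lessdot y,$ by the above property of the
intervals of length two. Starting from $y=v,$ we see that $\alpha_i\in M$ for all
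$s_i\leq v.$ Since $l(v)\geq2,$ it follows that $M=\RR\alpha_i+\RR\alpha_j$ and
$v\in W_{ij}$ for some $i\neq j.$ As $\gamma(v,g)\in M,$ it is a root of $W_{ij},$ and so
$g\in W_{ij}.$ \qed

\begin{thm}\label{noncr}
Let $W$ be any Coxeter group of finite rank and $\kk$ a field of characteristic zero. An
element $F\in\B(S)$ belongs to $\varphi(\AA)$ if and only if it satisfies the following
equations: \\
$(1)$ $F\D_{\beta}=0$ for $\beta\in\Delta',$ \\
$(2)$ $F\D_v\D_{\gamma}=0$ whenever $v,s_{\gamma}\in W_{ij}$ for some $i\neq j$ with
$m_{ij}\notin\{2,3,4,6,\infty\},$ and $l(s_{\gamma}v)>l(v)+1.$
\end{thm}
{\it Proof.} By $S$-linearity it is enough to consider $F\in\B.$ The algebra and the
equations are defined over $\QQ,$ so we may take $\kk=\RR.$ Each equation says that no
monomial of $\sigma_n(F)$ ends in a certain word. By (\ref{fact}), the solution space is
graded by the degree and by $W,$ and it is stable under the $\nabla_{\beta}.$ It contains
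$\AA_0,$ because in (\ref{chain}) the last $j$ factors of each monomial have a $W$-degree
of length $j.$

Suppose that $F\in\B^n_g$ is a solution outside $\AA_0,$ with $n$ minimal. Then $n\geq2$
and $F$ is admissible. By Lemma \ref{rank2} we have $l(g)>n,$ and $g$ and $Z(F)$ lie in
some $W_{ij}.$ By Lemma \ref{up}, $m_{ij}\notin\{2,3,4,6,\infty\}.$ Take $v\in Z(F)$ and
write $g=s_{\gamma}v.$ Then (\ref{fact}) and (\ref{dual}) give
$F\D_v\D_{\gamma}=\pm c_v\neq0,$ contrary to (2). \qed

\begin{rem}
There are only finitely many equations in (2). We do not claim that all of them are
needed, and we have not proved Theorem \ref{noncr} for non-crystallographic groups in
positive characteristic.
\end{rem}

\section{Model of cohomology ring}
Let $W$ be crystallographic again. In the proof of Lemma \ref{rank2} a left inverse of
$\varphi$ came from the faithful action of $\AA$ on $S.$ This action need not be faithful
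in positive characteristic, nor for the realization of \cite{KM}. The operators of
Section 3 provide a substitute. Put $\tilde{s}_i:=1-\bar\alpha_i\tau_i\in\AA.$
\begin{thm}\label{retr}
Let $E$ be a realization over $\kk$ with $\langle\bar\alpha_j,\alpha_i^{\vee}\rangle=a_{ij}.$
Then $s_i\mapsto\tilde{s}_i$ extends to a homomorphism $w\mapsto\tilde{w}$ from $W$ to the
units of $\AA,$ and there is an algebra homomorphism $\pi:\B(S)\rightarrow\AA$ such that
\[ \pi\circ\varphi={\rm id},\qquad\pi([w\alpha_i])=\tilde{w}\tau_i\tilde{w}^{-1}. \]
\end{thm}
{\it Proof.} First let $E=\kk\otimes P.$ Let $\mm$ be the augmentation ideal of $R,$ with
$\mm^j:=R$ for $j\leq0.$ We identify $\bigoplus_j\mm^j/\mm^{j+1}$ with $S$ by
$e^{\lambda}-1\mapsto\lambda.$ Since $T_i(\mm^j)\subset\mm^{j-1},$ the submodules
\[ \HH^{(d)}:=\bigoplus_{w\in W}\mm^{l(w)-d}\,T_w,\qquad d\in\ZZ, \]
form a ring filtration of $\HH.$ We have $T_i^2\in\HH^{(1)}$ and
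$T_i(e^{\lambda}-1)\equiv\langle\lambda,\alpha_i^{\vee}\rangle\bmod\mm.$ So the classes of
the $T_i$ satisfy the relations of the $\tau_i,$ and by Lemma \ref{basis} the associated
graded ring is $\AA.$

The class of $s_i\in\HH^{(0)}$ is $\tilde{s}_i,$ and we let $\tilde{w}$ be the class of
$w.$ For $\beta=\pm w\alpha_i\in\Delta_+,$ the class of $T_{\beta,m}\in\HH^{(1)}$ is
$\pm\tilde{w}\tau_i\tilde{w}^{-1},$ independently of $m.$ Hence the map which sends
$F\in\T^n$ to the class of $\Phi_b(F)$ in $\HH^{(n)}/\HH^{(n-1)}$ is an algebra homomorphism
independent of $b.$ By Proposition \ref{descend} it induces $\pi:\B\rightarrow\AA.$

The elements $\tilde{w}$ and the image of $\pi$ lie in the subalgebra generated by the
$\alpha_i$ and the $\tau_i.$ This is the nil-Hecke algebra of the realization
$\bigoplus_i\kk\alpha_i,$ and it maps to the nil-Hecke algebra of any $E$ as in the
statement by $\alpha_i\mapsto\bar\alpha_i.$ So $\tilde{w}$ and $\pi$ are defined for every
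such $E.$ Finally, $\tilde{w}f=w(f)\tilde{w}$ for $f\in S,$ which gives
$\pi([\beta])f=\partial_{\beta}(f)+s_{\beta}(f)\pi([\beta]).$ Thus $\pi$ extends to $\B(S)$
by the identity on $S.$ \qed
\medskip

Let $X$ be the Kac-Moody flag variety of $(a_{ij}),$ and let $\xi^w,$ $w\in W,$ be the
Schubert basis of $H^*(X;\kk).$ We give $\xi^w$ the degree $l(w).$ We use the following
facts from \cite{KK1} and \cite[Chapter XI]{Ku}, which hold over $\ZZ$ and hence over
$\kk.$ The ring $H^*(X;\kk)$ is a module over the nil-Hecke algebra of $\kk\otimes P.$ A
weight $\lambda$ acts as the multiplication by
$\sum_i\langle\lambda,\alpha_i^{\vee}\rangle\xi^{s_i}.$ We have $\tau_i\xi^w=\xi^{ws_i}$ if
$ws_i<w,$ and $\tau_i\xi^w=0$ otherwise. The elements $\tilde{w}$ give an action of $W$ by
ring automorphisms, and $\tau_i(\xi\eta)=\xi\,\tau_i(\eta)+\tau_i(\xi)s_i(\eta).$

By Theorem \ref{retr}, $H^*(X;\kk)$ becomes a $\B$-module. Denote the action of $[\beta]$
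by $\partial_{\beta}.$ Then
\begin{equation}\label{leib}
w\partial_{\beta}=\partial_{w\beta}w,\qquad
\partial_{\beta}(\xi\eta)=\xi\,\partial_{\beta}(\eta)+\partial_{\beta}(\xi)s_{\beta}(\eta).
\end{equation}

Let $\widehat{\T}^n$ be the module of all, possibly infinite, linear combinations of the
monomials of degree $n.$ The product, the action of $W,$ the operators $\sigma_n$ and
$\D_{\beta},$ and the first equality in (\ref{fact}) extend to these modules, since each
coefficient involves only finitely many terms.
\begin{dfn}
The completed Nichols-Woronowicz algebra is
$\widehat{\B}:=\bigoplus_n\widehat{\T}^n/{\rm Ker}(\sigma_n).$
\end{dfn}
It contains $\B,$ and equals $\B$ when $W$ is finite. As before, a homogeneous element of
positive degree is determined by its images under the $\D_{\beta}.$
\begin{thm}\label{coh}
Let $\kk$ be any field. There is an injective $W$-equivariant homomorphism of graded
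algebras $\theta:H^*(X;\kk)\rightarrow\widehat{\B}$ such that
$\theta(\xi)\D_{\beta}=\theta(\partial_{\beta}\xi)$ for all $\beta.$ It satisfies
\[ \theta(\xi^{s_i})=\sum_{\beta\in\Delta_+}\langle\omega_i,\beta^{\vee}\rangle[\beta],
\qquad\theta(\xi^v)\D_w=\delta_{vw}\quad\textrm{if } l(v)=l(w). \]
\end{thm}
{\it Proof.} Identify $\widehat{\T}^n$ with the dual of $\T^n$ by declaring the monomials
in the positive roots orthonormal. Each $\Psi_x$ permutes these monomials up to sign. So
the operator $\sigma_n$ on $\widehat{\T}^n$ is the transpose of the operator
$\sum_x\Psi_x^{-1}=\Psi_{x_0}^{-1}\sigma_n$ on $\T^n,$ where $x_0$ is the longest
permutation. Hence $\sigma_n(\widehat{\T}^n)$ is the annihilator of $J\cap\T^n.$

Let $\xi$ have degree $n.$ Since $H^*(X;\kk)$ is a $\B$-module, the element
\[ \sum_{\gamma_1,\ldots,\gamma_n\in\Delta_+}
(\partial_{\gamma_1}\cdots\partial_{\gamma_n}\xi)\;
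[\gamma_1]\otimes\cdots\otimes[\gamma_n]\;\in\;\widehat{\T}^n \]
annihilates $J\cap\T^n.$ So it equals $\sigma_n(\theta(\xi))$ for a unique
$\theta(\xi)\in\widehat{\B}$ of degree $n.$ By (\ref{fact}) we have
$\theta(\xi)\D_{\beta}=\theta(\partial_{\beta}\xi).$ This gives the two formulas in the
statement, and the second of them shows that $\theta$ is injective.

We finish by comparing derivatives, following the method of \cite{Ba}. By (\ref{leib}) and
induction on the degree, $w\theta(\xi)-\theta(w\xi)$ is killed by all $\D_{\beta},$ so it
is zero. Using this and the Leibniz rules, we see in the same way that
$\theta(\xi)\theta(\eta)-\theta(\xi\eta)$ is zero. \qed

\begin{rem}
For finite $W$ in characteristic zero, Theorem \ref{coh} is Bazlov's model of the
coinvariant algebra \cite{Ba}, and an integral $K$-theoretic version for finite $W$ is
given in \cite{LM}. In the affine case $H^*(X;\QQ)$ is in general not generated by the
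classes $\xi^{s_i},$ so the map $\theta$ cannot be defined by the Dunkl elements
$\theta(\xi^{s_i})$ alone.
\end{rem}

\end{document}
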